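# Agglomerative percolation with $k$ colors on the triangular cactus and other clique cacti

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of the $k$-color agglomerative percolation model $\mathrm{AP}_k$ on the triangular cactus ($k=3$) and on the analogous cactus of $k$-cliques for every $k$. Simulations had given $\beta_3=1.35(5)$ and $\gamma_3=0.94(2)$, and had indicated a different mean-field universality class for each $k$. We prove instead that $\gamma_k=1/2$ in the disordered phase and $\beta_k=\infty$, for all $k$. At distance $\epsilon$ beyond the threshold the order parameter obeys $\ln P_\infty\sim-(v/8)\ln^2(1/\epsilon)$, where $v=3.591\ldots$ solves $v\ln v=v+1$. This constant depends neither on $k$ nor on the coordination number. The same laws hold for the uncolored model on the triangular cactus, which therefore lies outside the class of random percolation.

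## I. INTRODUCTION

In random percolation, bonds or sites are occupied independently, and an infinite cluster appears at a threshold [1]. On tree-like lattices the order parameter $P_\infty$ and the average cluster size $S$ have the mean-field exponents $\beta=\gamma=1$. Correlated growth can change this behavior. Achlioptas processes have very steep but continuous transitions [2], and growing networks can have transitions of infinite order [3].

Agglomerative percolation (AP) is a correlated rule in which a uniformly chosen cluster absorbs all adjacent clusters. It has been studied on chains, critical trees and planar lattices [4–6]. For random graphs, Bizhani, Grassberger and Paczuski [7] derived $\gamma=1/2$ from a rate equation that neglects correlations between adjacent clusters. Their simulations, however, gave $\gamma=0.88(10)$ and $\beta=1.78(8)$.

Lau, Paczuski and Grassberger [8] traced the anomalies of AP on bipartite lattices to a broken $Z_2$ symmetry. They also proposed a cyclic version with $Z_k$ symmetry on $k$-partite graphs, later called $\mathrm{AP}_k$. Chae, Yook and Kim [9] simulated these models on tree-like lattices. They reported $\beta_2=1.79(3)$, $\gamma_2=0.88(1)$ on the Bethe lattice and $\beta_3=1.35(5)$, $\gamma_3=0.94(2)$ on the triangular cactus. For ordinary AP on the cactus they found $\beta\approx\gamma\approx1$. They concluded that the mean-field class depends on $k$.

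To our knowledge, no analytic result on the transition is available for $k\ge3$. In that case a bond can survive many selections of the clusters at its ends, so adjacent clusters are correlated and the rate equation of Ref. [7] does not apply. Here we keep these correlations exactly, by labeling each site with all the times at which its cluster was selected. The cluster of a site then becomes a branching process with infinitely many types, whose critical behavior we obtain rigorously.

The description of a multitype threshold by an operator norm is familiar from inhomogeneous random graphs [10]. Our use of test functions and random paths follows electrical network theory [11]. The constant $v$ also occurs in Pittel's result on the height of plane-oriented recursive trees [12].

Section II defines the model, states the result and constructs the branching process. Section III treats the threshold and $S$, and Sec. IV treats $P_\infty$. Ordinary AP is solved in Sec. V, and Sec. VI is a summary.

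## II. $\mathrm{AP}_k$ ON THE CLIQUE CACTUS

### A. Model and result

The lattice consists of complete graphs on $k\ge2$ sites, called blocks, glued in a tree-like way so that each site lies in $q$ blocks. Put $b=q-1$ and $D=b(k-1)$, and assume $D\ge2$. The triangular cactus has $k=3$, $q=2$. The Bethe lattice has $k=2$.

Initially every site is a cluster, and every block contains each color of $Z_k$ once. Each cluster is selected at rate 1. A selected cluster raises its color by 1 modulo $k$ and merges with all adjacent clusters of the new color, if there are any. On a finite graph the successive selections are uniform, so this is the cyclic rule of Refs. [8,9] in continuous time. Adjacent clusters always have different colors. We call a bond *open* once its ends have the same color.

Let $H$ be a bond or a connected union of blocks. Any cluster meets $H$ in a connected set, so the colors on $H$ evolve by the same rule as if $H$ were isolated. The processes on finite cacti are therefore consistent, and they define the process on the infinite lattice for all times $t$.

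Let $N(t)$ be the mean number of clusters in one block. The mean number of clusters per site in a large finite cactus tends to $n(t)=[N(t)-1]/(k-1)$. This function is analytic with $n'(t)<0$, so $t$ and $n$ give the same exponents. For $k=3$, a bond is closed with probability $e^{-t}$ and a whole triangle with probability $e^{-3t}$. Hence $n(t)=(3e^{-t}+e^{-3t})/4$.

Let $P_\infty(t)$ be the probability that the cluster of a site $\mathbf O$ is infinite, and let $S(t)$ be its mean size.

**Theorem.** *For each $k$ and $q$ there is a threshold $t_c$ with*
$$0<t_c\le t_*:=\ln2-\tfrac13\ln\tfrac52<0.388$$
*such that $P_\infty(t)>0$ exactly when $t>t_c$. As $\epsilon\downarrow0$,*
$$S(t_c-\epsilon)\sim K\epsilon^{-1/2},\tag{1}$$
$$\ln P_\infty(t_c+\epsilon)\sim-\frac v8\,\ln^2\frac1\epsilon .\tag{2}$$
*Here $0<K<\infty$, and $v=3.591\ldots$ is the root of $v\ln v=v+1$.*

For the triangular cactus this gives $n_c\ge n(t_*)>0.587$. With $n$ normalized as above, the estimate $n_c=0.5681(1)$ of Ref. [9] thus lies inside the ordered phase.

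Below, $c$ and $C$ are positive constants that do not depend on time, on $\epsilon$ or on the histories defined next.

### B. Histories

The *history* of a site is the set $\omega\subset[0,t]$ of times at which its cluster was selected. It has the Poisson law $\mu_t=e^{-t}d\omega$. Here $d\omega$ is Lebesgue measure on finite increasing sequences, with unit mass on $\emptyset$, so that
$$\int\prod_{s\in\omega}z(s)\,d\omega=\exp\int z(s)\,ds .$$
Norms and scalar products refer to $\mu_t$ at the relevant time. We write $\omega_{<r}$ and $\omega_{>r}$ for the parts of $\omega$ before and after $r$.

Root the lattice at $\mathbf O$ and order the sites by their distance from it, breaking ties arbitrarily. Give each site an independent Poisson clock, and let each cluster use the clock of its first site. Given the history of a site, the blocks below it then evolve independently of each other and of the rest of the lattice. The cluster of $\mathbf O$ at time $t$ is therefore a branching process whose types are histories. The offspring of a site are its children across open bonds.

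It is convenient to give the root $b$ blocks, so that every site has $D$ children. Let $\chi(t)$ and $\theta(t)$ be the mean size and the survival probability of this process. Then
$$S=1+\frac qb(\chi-1),\qquad \theta\le P_\infty\le q\theta .$$
It suffices to prove Eqs. (1) and (2) for $\chi$ and $\theta$.

Define $(A_t\phi)(\omega)$ as the expected sum of $\phi$ over the offspring of a site with history $\omega$. Each initial color difference $1,\dots,k-1$ occurs for $b$ children. A child has its own Poisson history until the difference reaches $0$ or $k$, and copies its parent afterwards.

For a parent history $\sigma$ and a child history $\sigma'$ in $[0,r)$, put $X(s)=|\sigma'\cap[0,s]|-|\sigma\cap[0,s]|$ and
$$B_r(\sigma,\sigma')=b\,\mathbf 1\{0\le X(r)-X(s)\le k-2\ \text{ for all }s\le r\}.$$
This counts the children whose bond is still closed and has difference $k-1$. We regard $B_r$ as an integral operator with respect to $\mu_r$. Its adjoint $B_r^*$ describes difference $1$. A bond opens through a selection of either the child or the parent, so
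$$(A_t\phi)(\omega)=\int_0^t\big[B_r\phi(\cdot\cup\{r\}\cup\omega_{>r})\big](\omega_{<r})\,dr+\sum_{r\in\omega}\big[B_r^*\phi(\cdot\cup\omega_{>r})\big](\omega_{<r}).\tag{3}$$
The two terms are adjoint to each other. Thus $A_t$ is self-adjoint, $\|A_t\|\le D$, and
$$\langle\phi,A_t\phi\rangle=2e^{-t}\int_0^t dr\,e^{-r}\int d\sigma\,d\sigma'd\zeta\;B_r(\sigma,\sigma')\,\phi(\sigma\cup\zeta)\,\phi(\sigma'\cup\{r\}\cup\zeta),\tag{4}$$
where $\sigma,\sigma'\subset[0,r)$ and $\zeta\subset(r,t]$. For $\phi\ge0$ we have
$$be^{-r}\phi(\emptyset)\mathbf 1_\emptyset\le B_r\phi\le b\|\phi\|_1,\tag{5}$$
and the same bounds hold for $B_r^*$.

### C. The last merger

A *chain* is a finite descending path of open bonds. The *weight* of a family of chains is their expected number. The operator $R_t=\sum_{j\ge0}A_t^j$ sums over all chains. In particular, $F_t=R_t1$ is the mean cluster size given the history of the root, and $\chi=\|F_t\|_1$.

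Let $r$ be the time at which the last bond of a chain opens. The cluster selected at $r$ meets the chain in an interval, and only the bonds at the ends of this interval can open. Just before $r$ the chain therefore has either two pieces, one of which is selected, or three pieces, of which the middle one is selected. After $r$ all its sites share their history. With $\phi_r=\phi(\cdot\cup\omega_{>r})$ and $\phi_r^+=\phi(\cdot\cup\{r\}\cup\omega_{>r})$, this gives
$$\begin{aligned}(R_t\phi)(\omega)={}&\phi(\omega)+\sum_{r\in\omega}[R_rB_r^*R_r\phi_r](\omega_{<r})\\&+\int_0^t[R_rB_rR_r\phi_r^++R_rB_rR_rB_r^*R_r\phi_r](\omega_{<r})\,dr .\end{aligned}\tag{6}$$

Equation (6) partitions the set of chains, so restrictions on their histories can be inserted in it. When we use it to prove that a weight is finite, we first bound the chain length and then remove the bound by monotone convergence.

## III. THRESHOLD AND AVERAGE CLUSTER SIZE

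### A. The threshold

Let $\rho(t)=\|A_t\|$. Given $\phi\ge0$ on histories in $[0,s]$ and $\lambda=t/s>1$, insert $\lambda^{-|\omega|/2}\phi(\omega/\lambda)$ in Eq. (4). This dilation preserves $\int\phi^2d\omega$. It also preserves $B_r$, which depends only on the order of the points. The change of variables gives a factor $\lambda^{(1+|\sigma|+|\sigma'|)/2}\ge\lambda^{1/2}$ and replaces $e^{-r}$ by $e^{-\lambda r}\ge e^{-r}e^{-(t-s)}$. Hence
$$\rho(t)\ge(t/s)^{1/2}e^{-(t-s)}\rho(s).\tag{7}$$
So $\rho$ is strictly increasing on $(0,1/2]$, and $\rho(s)\to0$ as $s\to0$.

We next show that $\rho(t_*)\ge1$. For $k=2$ we have $b\ge2$ and $\rho(t_*)\ge\langle1,A_{t_*}1\rangle=b(1-e^{-2t_*})>1$. Since $B_r$ increases with $k$ and $b$, it remains to treat $k=3$, $b=1$.

In that case $B_r=1$ exactly when the points of $\sigma$ and $\sigma'$ alternate and the last one, if any, is in $\sigma'$. For $\phi(\omega)=\prod_{s\in\omega}z(s)$, Eq. (4) then gives
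$$\frac{\langle\phi,A_t\phi\rangle}{\langle\phi,\phi\rangle}=2\int_0^tz(r)E(r)\,dr,\qquad E(r)=\exp\Big[-\int_0^r(z^2-z+1)\,ds\Big].$$
Let $V$ solve $V'=-(2-V)(2+3V)/(4V)$ with $V(0)=1$. It reaches zero at $t_*$. For $z=1/2+1/V$ we have $(VE)'=-2zE$. The quotient is then $1-V(t)E(t)$, which tends to 1 as $t\uparrow t_*$.

Define $t_c=\sup\{t\le1/2:\rho(t)<1\}$. Then $0<t_c\le t_*<1/2$. For $t=t_c-\epsilon$, Eq. (7) gives $\rho(t)\le1-c\epsilon$, so
$$\chi(t)\le\|R_t\|\le C/\epsilon .\tag{8}$$

For $t_c<t\le1/2$ we have $\rho(t)>1$, so some $0\le\phi\le1$ satisfies $\langle\phi,A_t\phi\rangle>\langle\phi,\phi\rangle$. The spectral theorem gives $\langle1,A_t^{2j}1\rangle\ge\langle\phi,A_t^{2j}\phi\rangle\to\infty$. Thus $\chi=\infty$ beyond $t_c$. On the other hand, Eqs. (5) and (6) give
$$\chi'\le2b\chi^2+b^2\chi^3 .\tag{9}$$
So $\chi$ remains finite for a time $c/\chi(t)^2$ after $t$, and therefore
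$$\chi(t_c-\epsilon)\ge c\,\epsilon^{-1/2}.\tag{10}$$
The same equations, with Gronwall's inequality, show that $F_t(\omega)$ is finite for every $\omega$ when $t<t_c$.

### B. Sites with empty history

For the rest of this section $t=t_c-\epsilon$, and we often omit the time index. We use three weights:

- $m=(R\mathbf 1_\emptyset)(\emptyset)\ge1$ is the weight of chains from $\emptyset$ to $\emptyset$.
- $h(\omega)$ is the weight of chains from $\omega$ in which the last site, and no other, has empty history. Thus $h(\emptyset)=1$.
- $T=R^\circ1$, where $R^\circ$ sums over chains with no empty history.

Cutting a chain at its first empty history gives $R\phi=R^\circ\phi+(R\phi)(\emptyset)\,h$. In particular $R\mathbf 1_\emptyset=mh$. By self-adjointness,
$$R\phi=R^\circ\phi+e^tm\langle h,\phi\rangle h,\qquad(1-A)h=\mathbf 1_\emptyset/m,\tag{11}$$
$$\chi=\|T\|_1+e^tm\|h\|_1^2 .\tag{12}$$
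Equations (5) and (6) also give
$$m'=(RBRB^*R\mathbf 1_\emptyset)(\emptyset)\ge b^2e^{-2t}m^3 .\tag{13}$$
Since $m$ is finite before $t_c$, it follows that $m\le C\epsilon^{-1/2}$. The next lemma transfers this bound to $\chi$.

**Lemma 1.** *The norms $\|h_t\|_1$ and $\|T_t\|_1$ are bounded for $t<t_c$.*

*Proof.* Equations (3) and (5) give
$$(A\phi)(\omega)\ge\frac12\int_0^{\min\omega}\phi(\{r\}\cup\omega)\,dr$$
for $\phi\ge0$, where $\min\emptyset=t$. Suppose that $\phi\ge A\phi$ at all nonempty histories. Induction on $j\ge1$ gives $\int_{|\omega|=j}\phi\,d\omega\le2^j(A\phi)(\emptyset)$. Hence, for every integer $M\ge0$,
$$\|\phi\mathbf 1_{|\omega|\le M}\|_1\le2^{M+1}\max\{\phi(\emptyset),(A\phi)(\emptyset)\}.\tag{14}$$

We first show that $\chi$ is integrable. Let $\phi$ be $F$ or $R\mathbf 1_\emptyset$. Equation (14), the Cauchy–Schwarz inequality and $\mu_t(|\omega|>M)\le1/M!$ give
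$$\|\phi\|_1\le2^{M+1}\phi(\emptyset)+\|R\|/\sqrt{M!}.$$
Since $F(\emptyset)=e^t\|R\mathbf 1_\emptyset\|_1$, Eq. (8) yields
$$\chi\le C4^M\big(\epsilon^{-1/2}+\epsilon^{-1}/\sqrt{M!}\big).$$
Take $M=\lceil\frac1{10}\log_2(1/\epsilon)\rceil$. Then $M!$ grows faster than any power of $1/\epsilon$, and $\chi\le C\epsilon^{-7/10}$. By dominated convergence,
$$\delta_M:=\int_0^{t_c}\|F_s\mathbf 1_{|\sigma|\ge M}\|_1\,ds\longrightarrow0\qquad(M\to\infty).$$

Now let $\phi$ be $h$ or $T$, and consider a history $\sigma\cup\{s\}$ whose last point is $s$. Cut each chain at its first bond that is closed just before $s$, if there is one. The initial pieces have total weight at most $F_s(\sigma)$. By Eq. (3), the history of the site after the cut has density at most $b$ with respect to $d\omega$, hence at most $2b$ with respect to $\mu_t$. The rest of the chain is again counted by $\phi$. Therefore
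$$\phi(\sigma\cup\{s\})\le F_s(\sigma)\,(1+2b\|\phi\|_1).$$
Integration gives $\|\phi\mathbf 1_{|\omega|>M}\|_1\le\delta_M(1+2b\|\phi\|_1)$.

Fix $M$ with $2b\delta_M\le1/2$. Together with Eq. (14), this gives $\|\phi\|_1\le C[1+(A\phi)(\emptyset)]$. For $h$ we have $(Ah)(\emptyset)=1-1/m\le1$. For $T$, self-adjointness gives $(AT)(\emptyset)=e^t\|R^\circ A\mathbf 1_\emptyset\|_1\le e^t\|h\|_1$. ∎

Equations (10) and (12) now show that $m\asymp\chi\asymp\epsilon^{-1/2}$, where $\asymp$ means equality up to bounded factors. Define
$$g(t)=\langle h,B_th\rangle,\qquad a(t)=e^tm(t)g(t),\qquad u(t)=\int_0^ta(s)^2ds .$$
Equation (5) and Lemma 1 give $g\asymp1$. Inserting Eq. (11) in Eq. (13), we obtain
$$\frac{m'}m=a^2+e^tm\langle B^*h,R^\circ B^*h\rangle=a^2+O(m).\tag{15}$$
As $m$ is integrable,
$$u=\tfrac12\ln(1/\epsilon)+O(1),\qquad a\asymp m\asymp e^{u}.\tag{16}$$

**Lemma 2.** *There is a constant $C_0$ such that, with $\bar a=a+C_0\sqrt m$, for all $t<t_c$ and all $\omega$,*
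$$\prod_{s\in\omega}a(s)\le h_t(\omega)\le C\prod_{s\in\omega}\bar a(s),\qquad F_t(\omega)\le Cm(t)\prod_{s\in\omega}\bar a(s).\tag{17}$$
*Moreover,*
$$\bar a\asymp e^u,\qquad\int_0^{t_c}\bar a\,ds<\infty,\qquad\int_0^t\bar a^2ds=u(t)+O(1).\tag{18}$$

*Proof.* Fix $\omega$ and follow $h_t$ and $T_t$, evaluated at $\omega\cap[0,t]$, as $t$ increases. In the decomposition (6), the selected piece has no empty history after the merger, so it is unrestricted. Between points of $\omega$ we thus have
$$h'=R^\circ BRB^*h,\qquad T'=R^\circ BF+R^\circ BRB^*T .$$
By Eq. (5) and Lemma 1, both derivatives lie between $0$ and $CmT$. At a point of $\omega$ the values jump to
$$h_+=RB^*h,\qquad T_+=F+RB^*T .$$
Equation (11) gives $ah\le h_+\le ah+CT$ and $T_+\le CF\le C(T+mh)$. The lower bound in Eq. (17) follows.

For the upper bounds put $Z=h+T/\sqrt m$, which starts at 1. Since $m$ increases, $Z'\le Cm^{3/2}Z$ between points. At a point, $Z_+\le(a+C_0\sqrt m)Z$. The function $m^{3/2}\asymp\epsilon^{-3/4}$ is integrable, so $Z\le C\prod\bar a(s)$. Since $h\le Z$ and $F\le CmZ$, this proves Eq. (17). Equation (18) follows from Eq. (16) and the same integrability. ∎

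For fixed $\omega\subset[0,t_c)$, the value $h_t(\omega)$ increases with $t$ after the last point of $\omega$. By Lemma 2 it is bounded by an integrable function of $\omega$. Also, $B_t(\sigma,\sigma')$ does not depend on $t$ after the last point of $\sigma\cup\sigma'$. By dominated convergence, $\|h_t\|_1$ and $g(t)$ have finite positive limits $H_c$ and $g_c$ as $t\uparrow t_c$.

Equation (15) now gives $m'/m^3\to e^{2t_c}g_c^2$. Integrating and using Eq. (12), we find
$$\chi(t_c-\epsilon)\sim\frac{H_c^2}{g_c\sqrt{2\epsilon}} .\tag{19}$$
This proves Eq. (1).

## IV. THE ORDER PARAMETER

Let $t_1=t_c-\epsilon$ with $\epsilon$ small, and put $U=u(t_1)=\frac12\ln(1/\epsilon)+O(1)$. In this section, quantities without a time index refer to $t_1$. We call $u(s)$ the *level* of the time $s$, and set
$$W(\omega)=\sum_{s\in\omega,\ s\le t_1}u(s).$$

For bounded $\psi$, Eqs. (4) and (11) give
$$\langle h\psi,(1-A)h\psi\rangle=e^{-t_1}\psi(\emptyset)^2/m+\mathcal E(\psi),\tag{20}$$
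where
$$\mathcal E(\psi)=e^{-t_1}\int_0^{t_1}dr\,e^{-r}\int d\sigma\,d\sigma'd\zeta\;B_r(\sigma,\sigma')\,h(\omega)h(\omega')\,[\psi(\omega)-\psi(\omega')]^2\tag{21}$$
with $\omega=\sigma\cup\zeta$ and $\omega'=\sigma'\cup\{r\}\cup\zeta$.

### A. Upper bound

Fix $0<w<v$ and let $G=\{W\le wU^2/2\}$. Constants in this subsection may depend on $w$. We show that an infinite cluster at time $t_c+\epsilon$ must contain a history outside $G$, and that this is unlikely.

Define $R_G$, $m_G$ and $\chi_G$ as before, using only chains whose histories all lie in $G$. The function $\psi=R_G\mathbf 1_\emptyset/(m_Gh)$ takes values in $[0,1]$, equals 1 at $\emptyset$, and vanishes outside $G$. For this function the left side of Eq. (20) equals $e^{-t_1}/m_G$.

Keep only $\sigma=\sigma'=\emptyset$ in Eq. (21), use $h\ge\prod a(s)$, and change variables from times to levels by $du=a^2ds$. With Eq. (16) this gives
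$$\frac1{m_G}\ge c\sum_{i\ge1}\int_{U>u_1>\dots>u_i>0}e^{-u_i}\,(\nabla_i\psi)^2\,du_1\cdots du_i,\tag{22}$$
where $\nabla_i\psi=\psi(u_1,\dots,u_i)-\psi(u_1,\dots,u_{i-1})$.

We bound the right side using a random path from $\emptyset$ to the complement of $G$. Choose $w'$ with $\max(w,1)<w'<v$. For an integer $\ell$ put $L=\ell/w'$ and $\kappa=\ell!\,L^{-\ell}e^{-L}$. Stirling's formula gives
$$\ln\kappa=\ell\,(\ln w'-1-1/w')+O(\ln\ell).$$
The coefficient of $\ell$ is negative because $w'<v$. Fix $\ell$ so that $\kappa<1$.

Put $U'=U-\sqrt U$. For $j=1,\dots,\lfloor U'/L\rfloor$, place $\ell$ independent uniform points in $(U'-jL,\,U'-(j-1)L]$. List all the points as $u_1>u_2>\cdots$. Their sum is at least $(w'/2-o(1))U^2$, so the complete list lies outside $G$. Hence $\sum_i|\nabla_i\psi|\ge1$ along the list.

Let $\pi_i$ be the density of $(u_1,\dots,u_i)$. If $u_i$ lies in the $j$th interval, then
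$$\pi_i\le C(\ell!/L^\ell)^{j-1},\qquad e^{u_i}\le e^{U'-(j-1)L}.$$
Therefore $\sum_i\int\pi_i^2e^{u_i}\le Ce^{U'}\sum_j\kappa^{j-1}\le Ce^{U'}$. By the Cauchy–Schwarz inequality and Eq. (22),
$$1\le\Big(\sum_i\int\pi_i|\nabla_i\psi|\Big)^2\le\frac{Ce^{U'}}{m_G}.$$
Thus $m_G=o(\epsilon^{-1/2})$. The decomposition (12) for chains in $G$ gives
$$\chi_G(t_1)\le\|T\|_1+e^{t_1}m_G\|h\|_1^2=o(\epsilon^{-1/2}).$$

For $t\ge t_1$, let $Y(t)$ be the weight of chains whose last history, and no other, lies outside $G$. The history of the root is averaged over $\mu_t$. Membership in $G$ is decided by time $t_1$. For later times the derivation of Eq. (9) therefore gives
$$\chi_G'\le2b\chi_G^2+b^2\chi_G^3,\qquad Y'\le(2b\chi_G+b^2\chi_G^2)\,Y .\tag{23}$$
Since $\epsilon\chi_G(t_1)^2\to0$, both quantities at most double between $t_1$ and $t_c+\epsilon$.

In particular, the part of the cluster that can be reached within $G$ is almost surely finite at $t_c+\epsilon$. Survival requires a chain counted by $Y$, so $\theta(t_c+\epsilon)\le2Y(t_1)$.

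Finally, $\mathbf 1_{G^c}\le e^{W-wU^2/2}$. Self-adjointness and Lemma 2 give
$$Y(t_1)\le\langle F,\mathbf 1_{G^c}\rangle\le Cm\,e^{-wU^2/2}\exp\int_0^{t_1}\bar a\,e^{u}\,ds\le e^{-wU^2/2+CU},$$
where we used $\bar ae^u\le Ca^2$. Letting $w\uparrow v$ yields
$$\ln\theta(t_c+\epsilon)\le-\Big(\frac v8-o(1)\Big)\ln^2\frac1\epsilon .\tag{24}$$

### B. Lower bound

Now let $G$ be the set of histories in $[0,t_1]$ that have, for every $x\in[0,U]$, at most $v(U-x)+\ln U$ points of level at least $x$. Taking $x=0$ gives $|\omega|\le CU$ on $G$. Integrating over $x$ gives $W\le vU^2/2+U\ln U$. By Lemma 2,
$$\sup_GF\le\exp\big[vU^2/2+O(U\ln U)\big].\tag{25}$$

We first estimate $\mathcal E(\mathbf 1_G)$. The two histories in Eq. (21) agree above the level $u(r)$. If exactly one of them lies in $G$, the other violates a constraint with $x\le u(r)$. In that case
$$J:=|\sigma|+|\sigma'|+|\zeta|+1-v[U-u(r)]-\ln U>0 .$$
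We may therefore bound the squared difference in Eq. (21) by $v^J$. Using Lemma 2 and integrating over $\sigma,\sigma',\zeta$, we get
$$\mathcal E(\mathbf 1_G)\le C\int_0^{t_1}dr\;\bar a(r)\,v^{-v[U-u(r)]-\ln U}\exp\Big[2v\int_0^r\bar a\,ds+v\int_r^{t_1}\bar a^2ds\Big].$$
Since $v-v\ln v=-1$ and $v>e$, Eq. (18) gives
$$\mathcal E(\mathbf 1_G)\le\frac CU\int_0^{t_1}\bar a(r)\,e^{u(r)-U}dr\le Ce^{-U}.$$
By Eq. (20) and Lemma 2, the function $f_1=h\mathbf 1_G$ thus satisfies
$$f_1(\emptyset)=1,\qquad\langle f_1,(1-A)f_1\rangle\le C\sqrt\epsilon,\qquad\|f_1\|_2^2\le Ce^U .\tag{26}$$

Put $\Delta=\Lambda\epsilon$ and $t=t_1+\Delta$, where the constant $\Lambda>1$ is chosen below. For a history $\omega\subset[0,t]$ with $\sigma=\omega\cap[0,t_1]$, define
$$f(\omega)=\begin{cases}f_1(\sigma)&\text{if $\omega$ has no point after }t_1,\\ \Delta^{-1/2}f_1(\sigma)&\text{if it has exactly one,}\\0&\text{otherwise.}\end{cases}$$
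Then $\|f\|_2^2=2e^{-\Delta}\|f_1\|_2^2$. The part $r<t_1$ of Eq. (4) equals $2e^{-\Delta}\langle f_1,Af_1\rangle$. The part $r>t_1$ with $\sigma=\sigma'=\zeta=\emptyset$ is at least $c\sqrt\Delta$. For a sufficiently large fixed $\Lambda$ and all small $\epsilon$, it follows that
$$\langle f,(A_t-1)f\rangle\ge c\sqrt{\Lambda\epsilon}-C\sqrt\epsilon\ge\sqrt\epsilon .\tag{27}$$

Let $p(\omega)$ be the survival probability at time $t$, given the history of the root. We claim that
$$\langle f,(A_t-1)f\rangle\le D\langle f^2,p\rangle .\tag{28}$$
To see this, mark the sites independently with probability $\delta>0$. Let $p_\delta(\omega)\ge\delta$ be the probability that the cluster contains a mark. For $x_1,\dots,x_D\in[0,1]$ with sum $x$,
$$1-\prod_i(1-x_i)\ge1-e^{-x}\ge\frac x{1+x}\ge\sum_i\frac{x_i}{1+Dx_i},$$
where the last step uses concavity. Apply this to the values of $p_\delta$ at the offspring, padded with zeros. With $\xi=p_\delta/(1+Dp_\delta)$, we obtain $A_t\xi\le p_\delta=(1+Dp_\delta)\xi$.

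Since the kernel of $A_t$ is symmetric and nonnegative, the arithmetic–geometric mean inequality gives
$$\langle f,A_tf\rangle\le\langle f^2,(A_t\xi)/\xi\rangle\le\langle f^2,1+Dp_\delta\rangle .$$
Letting $\delta\downarrow0$ proves Eq. (28).

It remains to compare $p$ with $\theta(t)$. Let $\bar p(\sigma)$ be the average of $p$ over the part of the history after $t_1$. The cluster at time $t_1$ is finite. If it is infinite at time $t$, then one of its sites has a child, across a bond closed at $t_1$, whose own descending cluster is infinite at $t$.

On the event that such a bond is closed, the conditional law of the child's history up to $t_1$ is bounded by $\mu_{t_1}$. Its later history is a Poisson process independent of the past. Each child therefore contributes at most $\theta(t)$ to a union bound, and
$$\bar p(\sigma)\le DF(\sigma)\,\theta(t).\tag{29}$$

Combining Eqs. (27)–(29), we have
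$$\sqrt\epsilon\le D^2\Delta^{-1}\|f_1\|_2^2\;\theta(t)\,\sup_GF .$$
Equations (25) and (26) now give $\ln\theta(t)\ge-vU^2/2-O(U\ln U)$. Since $t=t_c+(\Lambda-1)\epsilon$, rescaling $\epsilon$ yields
$$\ln\theta(t_c+\epsilon)\ge-\frac v8\ln^2\frac1\epsilon-O\Big(\ln\frac1\epsilon\,\ln\ln\frac1\epsilon\Big).\tag{30}$$

Equations (24) and (30) prove Eq. (2). As $\theta$ is nondecreasing, they also show that $\theta(t)>0$ exactly when $t>t_c$. This completes the proof of the theorem. ∎

## V. ORDINARY AP ON THE BETHE LATTICE AND THE TRIANGULAR CACTUS

In ordinary AP, all bonds of a block open together at the first selection of one of its clusters. For $k=2$ this is $\mathrm{AP}_2$. The construction of Sec. II applies with
$$B_r(\sigma,\sigma')=De^{-(k-2)r}\,\mathbf 1\{\sigma=\sigma'=\emptyset\}.$$
A bond can now also be opened by a third site of its block. This adds to Eq. (3) the term
$$(k-2)\int_0^t[B_r\phi(\cdot\cup\omega_{>r})](\omega_{<r})\,dr,$$
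which is a nonnegative multiplication operator. It adds $(k-2)R_rB_rR_r\phi_r$ to the integrand of Eq. (6).

The equation for $m$ now closes. In terms of $y=De^{-(k-1)t}m$ it reads
$$y'=y(y-1)(y+k-1),\qquad y(0)=D .$$
Hence $y(t_c-\epsilon)\sim(2\epsilon)^{-1/2}$, where
$$t_c=\int_D^\infty\frac{dy}{y(y-1)(y+k-1)} .\tag{31}$$

A chain can remove the points of its initial history only in increasing order, and the removal of $s$ has total weight $y(s)$. Therefore
$$h_t(\omega)=\prod_{s\in\omega}y(s),\qquad T_t(\omega)=\sum_{s\in\omega}F_s(\emptyset)\prod_{r\in\omega,\ r<s}y(r).$$
The norm $\|h_t\|_1=\exp\int_0^t(y-1)\,ds$ has a finite limit at $t_c$. Thus $F_s(\emptyset)=e^sm(s)\|h_s\|_1\le Cy(s)$, and $y\ge2$ implies $T\le Ch$. So Lemma 1 and Eqs. (16)–(18) hold with $a=\bar a=y$, and Eq. (12) gives Eq. (1).

The proof in Sec. IV also applies. A multiplication operator does not contribute to $\mathcal E$. In Eq. (23) it changes only the constants. In the derivation of Eq. (27), its part $r<t_1$ factorizes as before and its part $r>t_1$ is nonnegative. Hence Eq. (2) holds for ordinary AP as well.

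For this model $n(t)=e^{-kt}$. Equation (31) gives $n_c=1-(z-1)^{-2}$ on the Bethe lattice with coordination number $z$, so $n_c=3/4$ for $z=3$. On the triangular cactus it gives $t_c=\frac16\ln2$ and $n_c=1/\sqrt2$.

## VI. SUMMARY

We have shown that $\mathrm{AP}_k$ on the cactus of $k$-cliques obeys the same critical laws for every $k$. The average cluster size diverges with $\gamma_k=1/2$ from the disordered side. The order parameter vanishes as $\exp[-(v/8+o(1))\ln^2(1/\epsilon)]$, with $v/8=0.4488\ldots$, so the transition is of infinite order. We have not determined the size of finite clusters in the ordered phase, and the results say nothing about finite-dimensional lattices.

The value $\gamma=1/2$, predicted in Ref. [7] for uncorrelated clusters, thus survives the correlations present for $k\ge3$. The strict inequalities $\beta_3<\beta_2$ and $\gamma_3>\gamma_2$ of Ref. [9] do not hold, and the exponents do not approach those of random percolation as $k$ grows. The ratio $\ln P_\infty/\ln\epsilon$ diverges only logarithmically, which may explain why fits over a limited range gave finite values of $\beta$.

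Ordinary AP on the triangular cactus has no color symmetry to break, yet it obeys the same laws. On these lattices the departure from random percolation comes from the last term of Eq. (6): a single selection can open two bonds of one path.
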